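# Eliashberg's h-principle without definite folds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eliashberg's theorem realizes a prescribed fold locus whenever there is no homotopy obstruction, provided that folds of every index are present. We determine what happens when the folds of index less than $k$ are omitted, for maps $M^m\to N^n$ with $n\ge2$ and $m-n\ge 2k$. Exactly one new obstruction appears: the homotopy fibre must have a finite $(k-1)$-skeleton. The prescribed locus may contain cusps and higher singularities of corank one. As a consequence, we extend the elimination of definite folds, proved by Saeki and by Gay and Kirby for maps to surfaces, to higher-dimensional targets and to folds of higher index.

## 1. Introduction

Throughout, $M$ and $N$ are closed connected smooth manifolds, $\dim N=n\ge2$, and $\dim M=m=n+d$.

Where $df$ has rank $n-1$, the Hessian of a map $f:M\to N$ is a quadratic form on $\ker df\cong\mathbb R^{d+1}$, defined up to a nonzero factor. The point is a *fold* if this form is nondegenerate. Its *index* is the smaller of the numbers of positive and negative eigenvalues. Folds of index $0$ are *definite*.

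Call a singular point **$k$-indefinite** if $df$ has rank $n-1$ and the Hessian has at least $k$ positive and at least $k$ negative eigenvalues. Call a map $k$-indefinite if all its singular points are. This is an open condition. For a generic map of corank one it says exactly that there are no folds of index less than $k$.

### Previous results

Eliashberg [E1, E2] proved the h-principle for maps with a prescribed fold locus, assuming that folds of *every* index $0,\dots,\lceil d/2\rceil$ occur. Ryabichev [R1] treated prescribed folds and cusps for all maps of closed surfaces, and then prescribed Thom–Boardman singularities for $d=0$ [R2]. Ando's h-principle for fold maps [An] also allows all indices.

Without definite folds the h-principle fails. Saeki [S1] observed that $f_*\pi_1M$ must then have finite index in $\pi_1N$. He eliminated definite folds for maps to $S^2$ and $\mathbb RP^2$ when $m>2$ [S1, S2]. Gay and Kirby [GK] showed that finite index suffices for maps of oriented manifolds to oriented surfaces. They speculated [GK, end of §1] that all folds of index at most $r$ can be removed if $M$ is $r$-connected and $m\ge2r+3$.

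For higher-dimensional targets, definite folds are removed in [EGM] by a bordism, which changes $M$. I know of no earlier general theorem that removes them by homotopy when $n\ge3$.

### New results

A space has **type $F_r$** if it receives an $r$-connected map from a finite complex. Equivalently, it is weakly equivalent to a complex with finite $r$-skeleton. Write $\operatorname{hofib}(f)$ for the homotopy fibre of $f$.

A **formal map with singular set $S$** consists of:

- a continuous map $f:M\to N$, smooth near the compact set $S$, with singular set there exactly $S$;
- a bundle epimorphism $\Phi:T(M\setminus S)\to TN$ that covers $f$ and equals $df$ near $S$.

Every smooth map gives such data.

**Theorem A.** *Let $1\le k\le d/2$. Let $(f,\Phi)$ be a formal map whose singular set $S$ consists of $k$-indefinite points and contains a fold of each index $k,\dots,\lceil d/2\rceil$. The following are equivalent.*

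1. *$f$ is homotopic to a smooth map whose singular set is exactly $S$ and whose germ at each point of $S$ is right-left equivalent to that of $f$.*
2. *$\operatorname{hofib}(f)$ has type $F_{k-1}$.*

In a range of dimensions no formal hypothesis is needed.

**Theorem B.** *Let $k\ge1$ and $m\ge2n+2k-2$. A map $f:M\to N$ is homotopic to a $k$-indefinite map if and only if $\operatorname{hofib}(f)$ has type $F_{k-1}$.*

**Corollary C.**

1. *If $m\ge2n$, then $f$ is homotopic to a generic map without definite folds if and only if $f_*\pi_1M$ has finite index in $\pi_1N$.*
2. *If $\pi_1N$ is finite and $m\ge2n+2r$, then every map $M\to N$ is homotopic to a generic map with no folds of index at most $r$.*
3. *If $M$ is parallelizable and $d\ge2$, then every map $M\to S^n$ is homotopic to a fold map whose singular set is two $(n-1)$-spheres, of indices $\lfloor d/2\rfloor$ and $\lceil d/2\rceil$.*

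For $N=S^2$, part 2 proves the existence statement proposed by Gay and Kirby for closed manifolds of dimension $m\ge2r+4$, with no connectivity assumption. We do not treat their borderline dimension $m=2r+3$, or uniqueness.

The obstruction occurs in every degree. For example, let $2\le j\le m/2$ and consider the composite of collapse and projection
$$T^m\#(S^j\times S^{m-j})\to T^m\to T^n.$$
Its homotopy fibre has type $F_{j-1}$ but has infinitely generated $H_j$.

### Method

The wrinkling theorem solves the problem up to extra wrinkles of all indices. We trade wrinkles of index $\lambda$ for singularities of index $\lambda+1$, and finally absorb what remains into the prescribed folds.

Trading needs cancelling discs, and creating these discs produces new wrinkles of index $\lambda$. Section 4 shows that the finiteness hypothesis lets this process close up after finitely many steps.

The trade is modelled on parametrized handle trading, as in [Ig]. Chopping wrinkles and absorbing them in zigzags are ideas of Eliashberg and Mishachev [EM1, EM3]. The use of parallel copies in Lemma 3.4 is adapted from [GRW].

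## 2. Tools

The letter $h$ always denotes a local diffeomorphism from an open subset of $\mathbb R^{n-1}\times\mathbb R$, with coordinates $(x,t)$, to $N$. It need not be injective. Put
$$\nu=(u,v),\qquad Q_j=-|u|^2+|v|^2,\qquad u\in\mathbb R^j.$$

A homotopy or diffeomorphism is *vertical* if it preserves the projection to $N$. A *sphere* in a space over $N$ is a map of a sphere into one fibre. Along a *path of spheres* the fibre may move. To *insert pauses* in a path is to reparametrize it by a monotone surjection.

A **patch of type $j$** consists of a compact domain $P\subset\mathbb R^{n-1}\times\mathbb R$ and a chart $(x,z,u,v)$ of $M$, defined near the **core** $P\times\{0\}$, in which
$$f=h\bigl(x,\ g(x,z)+Q_j\bigr),\qquad \partial_zg>0\text{ near }\partial P.$$
Its singular points are the points of the core where $\partial_zg=0$. Reversing $z$ and $t$ changes the type to $d-j$, so we always take $j\le d/2$.

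### Quoted results

**(W)** *Wrinkling* [EM1, Theorem 1.5A]. Suppose $f$ is covered, off a compact set $S$, by an epimorphism that equals $df$ near $S$. Then $f$ is homotopic, relative to a neighbourhood of $S$, to a map whose singular points off $S$ lie in finitely many disjoint wrinkles. A wrinkle is a patch with $g=z^3+3(|x|^2-1)z$.

**(M)** *Meigniez's criterion* [Me, Theorem A]. A surjection $E\to N$ is a Serre fibration if the following hold.

- A homotopy of a compact polyhedron in $N$, with its initial map lifted, lifts for a short time.
- *Vanishing cycles are trivial.* If a path of spheres $\sigma_t$, $0\le t\le1$, has $\sigma_t$ null-homotopic in its fibre for $t>0$, then so is $\sigma_0$.
- *Emerging cycles are trivial.* If $\sigma_t$, $0<t\le1$, is a path of based spheres whose base point converges as $t\to0$, then there is a path $\sigma'_t$, $0\le t<\varepsilon$, with $\sigma'_t$ based homotopic to $\sigma_t$ in its fibre for $t>0$.

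**(F)** *Finiteness* [Wa]. A map from a finite complex to a space of type $F_r$ extends to an $r$-connected map after attaching finitely many cells of dimension at most $r$.

**(H)** *Holonomic approximation* [EM2, Theorem 3.1.1]. A section of a jet bundle, given near a compact submanifold of positive codimension, can be approximated by a holonomic section near a $C^0$-close isotopic copy of the submanifold.

### Changing a map in a chart

Call a function $G(x,\xi,|u|^2,|v|^2)$ *monotone* if its derivative in $|u|^2$ is negative and its derivative in $|v|^2$ is positive. Radial substitutions, first in $u$ and then in $v$, turn it into $G|_{\nu=0}+Q_j$. In particular, the singular points of $(x,G)$ are those of $(x,G|_{\nu=0})$.

**Lemma 2.1.** *Let $f=h(x,\kappa(x,\xi)+Q_j)$, with $(x,\xi)$ in a compact domain $\Omega$, and let $\kappa'=\kappa$ near $\partial\Omega$. In either case below, $f$ can be homotoped to $h(x,G)$ with $G$ monotone and $G|_{\nu=0}=\kappa'$.*

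*(a) The chart contains $\Omega\times\{|\nu|\le\varepsilon\}$ and $|\kappa'-\kappa|<\varepsilon^2/4$. The change is supported in this set.*

*(b) We have $t_0<\kappa'\le\kappa$ for a constant $t_0$, and the chart is defined near $\{v=0,\ \kappa-|u|^2\ge t_0\}$. The change is supported arbitrarily near this set.*

*Proof.* Use nonincreasing cutoffs that equal $1$ near $0$. In (a) take $G=\kappa+Q_j+\chi(|\nu|^2)(\kappa'-\kappa)$ with $|\chi'|\le2/\varepsilon^2$. In (b) take
$$G=\kappa+Q_j-(\kappa-\kappa')\,\chi_1\!\Bigl(\frac{|u|^2}{\kappa-t_0}\Bigr)\chi_2(|v|^2).$$
Here $\chi_1$ is supported in $[0,1)$ and satisfies $|\chi_1'|\max\frac{\kappa-\kappa'}{\kappa-t_0}<1$. The cutoff $\chi_2$ is supported in $[0,\eta^2)$, with $\eta$ arbitrarily small. ∎

**Lemma 2.2.** *Let $\Delta\subset\{0\}\times\mathbb R^{d+1}\subset\mathbb R^{n-1}\times\mathbb R^{d+1}$ be a disc of dimension less than $d$. Let $F$ be a function near $\Delta$, and $e:\Delta\to M$ an embedding with $fe=h(0,F)$. Suppose that $(x,F)$ and $f$ are submersions along the disc and that $F|_\Delta$ has at most one critical point $q$. Then $e$ extends to a chart in which $f=h(x,F)$.*

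*The same holds if the hypotheses fail at one further point, near which such a chart is already given. That chart is retained.*

*Proof.* Near $e(\Delta)$, lift $f$ through $h$ to functions $(x,t)$ and trivialize the submersion $x$. Frame the normal bundle of the disc in $\{x=0\}$, extending any given framing, so that $dt$ corresponds to $dF$ at $q$. This is possible because $\Delta$ is contractible and the normal rank is at least $2$.

Correct the framing so that $dt$ corresponds to $dF$ in $\{x=0\}$ along the whole disc. Away from $q$ this is done by adding tangent vectors of the disc, and near $q$ by a small change. Take a tubular neighbourhood with this framing. Finally, flow for time $F-t$ along a vector field with $dx=0$ and $dt=1$. ∎

### Bumps and flattening

Let $2j\le d$. A **$j$-bump** is an embedding $e$ of $\{|u|\le2\}\subset\mathbb R^j$ in the regular set of $f$ with $fe(u)=h(0,-|u|^2)$, where $h$ is defined near $\{0\}\times[-4,0]$.

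By general position, any path of $(j-1)$-spheres in the regular set that starts at a constant and lies over an immersed arc can be vertically approximated by the level spheres of a bump. For $j=0$, a bump is a point together with an immersed arc starting at its image.

Lemma 2.2 gives a chart around a bump with $f=h(x,z+Q_j)$, for $x$ in a small box $U$. We call $\{x\in U,\ z=0,\ v=0\}$ a **$j$-tube**.

To **flatten** the tube over a smaller box $U'$, apply Lemma 2.1(b) with $\kappa=z$, $t_0=-3$, and $\kappa'\ge-2$ equal to $-2$ on $U'\times\{0\}$. This changes $f$ arbitrarily near the tube and creates one patch of type $j$. For $x\in U'$ and $-2<t\le\eta^2$, the set
$$\{z=0,\ \ v=we_1,\ \ 0<w\le\eta,\ \ G=t\}\tag{1}$$
is a $j$-disc in the new fibre over $h(x,t)$. It misses the new core. Its boundary $\{|u|^2=\eta^2-t,\ v=\eta e_1\}$ lies where $f$ has not changed, and for $t<0$ it is parallel to a level sphere of the tube.

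### Chopping

A *coloured cover* of a compact subset of $\mathbb R^{n-1}$ is a finite family of closed boxes whose interiors cover it. Each box has one of $n$ colours, and boxes of the same colour are disjoint. Arbitrarily fine coloured covers exist: thicken the faces of a fine cubical grid and colour by dimension.

Given a patch, take boxes $U_i\times J_i\subset\operatorname{int}P$ with smaller boxes $U_i'\times J_i'$ covering $\{\partial_zg\le0\}$. Fix $\delta>0$ and $L>\max|\partial_zg|$.

For each $i$ and each colour $a$, choose a finite set $Z_{ia}\subset\operatorname{int}J_i$, all these sets being disjoint. Take them so dense that the following holds for *arbitrarily short* intervals, called **teeth**, around their points. There are sawtooth functions $\theta_{ia}(z)$ supported in $J_i$ such that:

- $\sum_{i,a}\sup|\theta_{ia}|<\delta$;
- off the interiors of the teeth of $Z_{ia}$, the derivative $\theta'_{ia}$ is nonnegative, and it is at least $L$ on $J'_i$.

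Now take *any* coloured covers $\{U_{il}\}$ of $U_i'$ inside $U_i$, with colours $a(l)$. Choose cutoffs $0\le\alpha_{il}\le1$ supported inside $U_{il}$ with $\sum_l\alpha_{il}\ge1$ on $U'_i$. Put
$$g'=g+\sum_{i,l}\alpha_{il}(x)\,\theta_{i,a(l)}(z).\tag{2}$$
Then $|g'-g|<\delta$, and $\partial_zg'>0$ off the interiors of the disjoint boxes $U_{il}\times(\text{a tooth of }Z_{i,a(l)})$. Lemma 2.1(a) replaces $g$ by $g'$. The covers and the lengths of the teeth may be chosen after the sets $Z_{ia}$.

## 3. Admissible maps and lifting

Fix $1\le k\le d/2$, a compact set $S$, and a germ of $f$ along $S$ that is regular off $S$. Assume that $S$ is covered by charts in which
$$f=h\bigl(x,\kappa(x,\xi)-|u|^2+|v|^2\bigr),\qquad u,v\in\mathbb R^k,\qquad S\subset\{\nu=0\}.\tag{3}$$
By the Morse lemma with parameters, this holds for the singular set of a $k$-indefinite germ.

For $0\le\lambda\le k$, a smooth extension $f$ of the germ is **$\lambda$-admissible** if its singular points off $S$ lie in finitely many patches of types at least $\lambda$, whose cores are disjoint from each other and from $S$. Sections 4 and 5 prove the following.

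**Proposition 3.1.** *Let $\lambda<k$. If $f$ is $\lambda$-admissible and $\operatorname{hofib}(f)$ has type $F_\lambda$, then $f$ is homotopic, relative to a neighbourhood of $S$, to a $(\lambda+1)$-admissible map.*

Let $f$ be $\lambda$-admissible. Let $\Gamma$ be the union of $S$ and the cores, and put $X=M\setminus\Gamma$. Then $f|_X$ is a submersion, with fibres $X_y$. The set $\Gamma$ is covered by submanifolds of codimension at least $2k$, so $X\to M$ is $k$-connected. Hence, for $r<k$, the homotopy fibre of $f|_X$ has type $F_r$ if and only if that of $f$ does.

In a patch of type $\lambda$, a **flat disc** is a disc
$$\bigl\{(p,\ u,\ \sqrt{c+|u|^2}\,e):\ |u|\le r\bigr\},\qquad p=(x,z),\quad c>0,\quad|e|=1.$$
It lies in one fibre of $X$.

**Lemma 3.2.** *Every compact $K_0\subset X$ lies in a compact $K\subset X$ with the following properties.*

*(a) Any map of a compact polyhedron of dimension less than $\lambda$ to $X$ is vertically homotopic into $K$, relative to the preimage of $K_0$.*

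*(b) Suppose $\lambda<k$. Consider a $\lambda$-disc in a fibre of $X$ and a path of spheres in $X$ starting at its boundary. After inserting pauses and making a vertical homotopy, everything lies in $K$ except finitely many flat discs. These have boundary in $K$ and lie in the initial disc or in the pauses. Each can be moved to a disc in $K$ through flat discs with boundary in $K$.*

*Proof.* Work in a chart (3) or a patch. In $X$, the walls $\{u=0\}$ and $\{v=0\}$ are transverse to the fibres and have codimension at least $\lambda$. A small vertical homotopy therefore moves the polyhedron off them near $\Gamma$. Now move $u$ and $v$ radially, increasing both $|u|^2$ and $|v|^2$ by
$$\tfrac12\max\bigl(0,\ \delta\chi-|\nu|^2\bigr),$$
where $\chi$ is a cutoff in the other coordinates. This push is vertical, has size $O(\sqrt\delta)$, and clears the set $\{|\nu|^2<\delta\chi\}$. Its support can be taken disjoint from $K_0$.

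Use one push for each patch, with $\chi=1$ on the core. For $S$, use finitely many charts in succession with $\delta_1\gg\delta_2\gg\cdots$. This clears a fixed neighbourhood of $\Gamma$. Let $K$ be its complement, so that $K=\{|\nu|^2\ge\delta\chi\}$ near each core. This proves (a).

In (b), all walls have codimension greater than $\lambda$, except $\{u=0\}$ in patches of type $\lambda$. On each sufficiently short time interval, perturb the path of spheres off these walls. Join successive perturbations by small homotopies in fibres, performed during pauses. Make these homotopies and the initial disc transverse to the walls, and straighten them to small flat discs near the finitely many intersection points.

Push the rest as before. The push carries the boundary of a flat disc through boundaries of flat discs, so it extends over these discs. Finally, increasing $c$ increases $|\nu|$ and moves a flat disc into $K$. ∎

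**Corollary 3.3.** *After inserting pauses, $X\to N$ has the homotopy lifting property for compact polyhedral pairs of dimension less than $\lambda$. In particular, $X_y\to\operatorname{hofib}(f|_X)$ is $(\lambda-1)$-connected.*

*Proof.* Let $K_0$ contain the prescribed part of the lift. A connection lifts the homotopy for a uniform time from any position in $K$. A small vertical correction makes this lift agree with the prescribed one on the subpolyhedron. Alternate such steps with Lemma 3.2(a). ∎

**Necessity in Theorems A and B.** A $k$-indefinite map is $k$-admissible, with $S$ its singular set and no patches. A regular fibre is a closed manifold. By Corollary 3.3 it has a $(k-1)$-connected map to the homotopy fibre. ∎

From now until the end of Section 5, $\lambda<k$, so $d\ge2\lambda+2$. Call a subset of $X$ *thin* if it is covered by countably many submanifolds on which $f$ is a submersion with fibres of dimension at most $\lambda$. Polyhedra of dimension at most $\lambda+1$ can be moved off a thin set by small vertical homotopies.

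**Lemma 3.4.** *For each of finitely many $i$, let $e_{is}:U_i\times\Delta_i\to M$ be finitely many disjoint embeddings, with $\Delta_i$ a disc of dimension at most $\lambda+1$. Suppose that:*

- *near each image $f=h(x,t)$, where $x$ extends the projection to $U_i$;*
- *the images meet $X$ in thin sets;*
- *all the images are disjoint near a closed neighbourhood $O$ of $\Gamma$.*

*Give each $e_{is}$ a colour, and let $U'_i\subset\operatorname{int}U_i$ be compact. Then there are coloured covers $\{U_{il}\}$ of $U_i'$ and arbitrarily small vertical diffeomorphisms $\Psi_{il}$, fixed on $O$, such that the sets*
$$\Psi_{il}\,e_{is}(U_{il}\times\Delta_i),\qquad l\text{ and }s\text{ of the same colour},$$
*are all disjoint.*

*Proof.* Induct on $i$. The union $T$ of the sets already constructed is compact and meets $X$ in a thin set. By transversality, for each $x\in U'_i$ a small vertical diffeomorphism fixed on $O$ moves all the discs $e_{is}(\{x\}\times\Delta_i)$ off $T$. The same diffeomorphism works for nearby $x$. Choose a coloured cover subordinate to these neighbourhoods.

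The new sets miss $T$. Those with different $s$ are disjoint because the diffeomorphisms are small. Those with the same $s$ lie over disjoint boxes, and small vertical diffeomorphisms preserve $x$. ∎

## 4. The finiteness argument

Assume the hypotheses of Proposition 3.1.

### Negligible spheres and continuation

We use spaces $p:Y\to N$ built from $X$ by successively attaching products $B\times D^j$ along maps $s:B\times S^{j-1}\to Y$ over $N$. Here $B$ is an open ball with a local diffeomorphism to $N$. Each fibre $Y_y$ is $X_y$ with cells attached.

These spaces have *local lifts*. That is, for $e$ in a compact set and $y$ close to $p(e)$, there is a continuous choice of $\ell(e,y)\in Y_y$ with $\ell(e,p(e))=e$. On $X$, use a connection. For $e=(b,w)$ in a new cell, put $r=\operatorname{dist}(p(e),y)$, and let $b_\tau$, $0\le\tau\le1$, lift the short geodesic to $y$. Set
$$\ell(e,y)=\begin{cases}\bigl(b_1,\ w/(1-r)\bigr),&|w|\le1-r,\\ \ell\bigl(s(b_{(1-|w|)/r},\,w/|w|),\ y\bigr),&|w|>1-r.\end{cases}$$

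So a compact polyhedron in a fibre extends to a family in the nearby fibres. Two families that agree at one parameter value are vertically homotopic nearby. An extension can be made to match a family prescribed on a subpolyhedron, by inserting this homotopy in a collar. Pauses can be removed by moving slowly during them.

A $\lambda$-sphere in $Y$ is **vanishing** if a path of spheres joins it to a constant. Let $\mathcal K_0$ be the set of vanishing spheres. A sphere belongs to $\mathcal K_{r+1}$ if a path joins it to a sphere that becomes null-homotopic in its fibre once discs are attached along finitely many members of $\mathcal K_r$. A sphere is **negligible** if it lies in some $\mathcal K_r$.

Let $Y_y^+$ be $Y_y$ with discs attached along all its negligible spheres. A $\lambda$-sphere in $Y_y$ is null-homotopic in $Y_y^+$ exactly when it is negligible.

A **filling** of a $(\lambda-1)$-sphere is an extension over $D^\lambda$ in the same fibre. For $\lambda=0$, a $(-1)$-sphere means a point $y\in N$, and a filling is a point of $Y_y$. Two fillings are **equivalent** if their union is negligible.

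A **continuation** along a path of $(\lambda-1)$-spheres is a choice of equivalence classes of fillings, locally represented by continuous families. Three properties will be used.

- A continuation is determined by its initial value, since negligibility is constant along paths.
- Existence is unaffected by pauses or by a vertical homotopy of the path.
- If a disc is divided into cells and its $(\lambda-1)$-skeleton moves along a path, continuations of the cells give a continuation of the disc.

### Attaching all tubes

For every $\lambda$-tube in $X$, choose a smaller box $U'\subset U$ around $0$ and put $B=\operatorname{int}U'\times(-1,0)$. Attach a **tube cell** $B\times D^\lambda$ along the level spheres $\{|u|^2=-t\}$.

For $t$ near $0$, these spheres also have the **small filling**
$$\{z=t+|u|^2,\ v=0,\ |u|^2\le-t\}.$$
Over $B_0=\operatorname{int}U'\times(-\varepsilon,0)$, attach a **root cell** $B_0\times D^{\lambda+1}$ that makes the two fillings homotopic.

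Call the resulting space $\widehat X$. The cells cancel in pairs, so $X\to\widehat X$ is a weak equivalence.

**Lemma 4.1.** *Each $\widehat X^+_y$ has type $F_\lambda$. Suppose $W\times V\to\widehat X$ is a family over a ball $V\subset N$, with $W$ a finite complex. If $W\to\widehat X_y^+$ is $\lambda$-connected for one $y\in V$, then it is so for all $y\in V$.*

*Proof.* Enlarge $\widehat X$ to a space $E$ as follows. Attach $B\times D^{\lambda+1}$ along every family of negligible spheres over a ball $B\subset N$. Then, for $j=\lambda+2,\lambda+3,\dots$, attach $B\times D^j$ along every family of $(j-1)$-spheres. The fibre $E_y$ has the homotopy groups of $\widehat X_y^+$ through degree $\lambda$, and none above. It is obtained from $X_y$ by attaching cells of dimension at least $\lambda$.

We show that $E\to N$ is a Serre fibration. In $E$, continuation of fillings of any dimension is understood up to homotopy in the fibres.

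*Claim. For $j\le\lambda$, every filling in $E$ continues along every path of $(j-1)$-spheres in $X$ that lies over a geodesic segment.*

For $j<\lambda$, compress the filling into $X$ and use Corollary 3.3.

For $j=\lambda$, deform and subdivide the filling so that its $(\lambda-1)$-skeleton lies in $X$ and each top cell either lies in $X$ or is a tube cell. Move the skeleton by Corollary 3.3. It remains to continue one top cell $a$.

This cell is the end of a continuous path of discs in fibres of $\widehat X$ that starts at a constant disc in $X$. If $a$ lies in $X$, spread its concentric subdiscs over a short arc. If $a$ is a tube cell, travel to it from $B_0$ inside $B$. Since $n\ge2$, this path can be taken over an immersed arc that continues smoothly into the given segment.

Approximate the combined path of boundary spheres by a bump. Its tube cell gives a continuation along the whole path. By uniqueness, it is equivalent to $a$ at the start of the segment. This proves the claim.

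Now check (M). Local lifts give the first condition, and the claim for $j=0$ gives surjectivity. The conditions on cycles are automatic above dimension $\lambda$.

A vanishing $\lambda$-cycle can be deformed into $\widehat X$ near $t=0$. It is then trivial because negligibility is constant along paths. A vanishing cycle of lower dimension can be deformed near $t=0$ into a family of spheres in $X$ over a convex ball. The claim carries a null-homotopy from a nearby fibre back to $t=0$. So vanishing cycles are trivial, and continuation in $E$ is unique.

Consider an emerging $j$-cycle with $1\le j\le\lambda$. Join its limiting base point to $X$ within the fibre and extend this path to nearby fibres. We may then assume that the base points lie in a section of $X$ over a convex ball. Based $j$-spheres are fillings of the constant spheres given by this section.

Continue the sphere at one small time $t>0$ along all segments issuing from its fibre. By uniqueness and the usual monodromy argument, the resulting classes are locally represented by continuous families on the whole ball. They agree with the given cycle, again by uniqueness. So the cycle is trivial. For $j=0$, apply the same argument to the point that is not the base point.

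Thus $E\to N$ is a fibration, which gives the second assertion. We also obtain maps
$$\widehat X_y\longrightarrow\operatorname{hofib}(\widehat X\to N)\longrightarrow E_y.$$
The composite is bijective on $\pi_i$ for $i<\lambda$ and surjective on $\pi_\lambda$. The first map is surjective on $\pi_i$ for $i<\lambda$, by Corollary 3.3. Hence the second map is $\lambda$-connected. Its source has type $F_\lambda$, so $E_y$ and $\widehat X^+_y$ do too. ∎

### Finitely many tubes suffice

For a set $C$ of tubes, let $\widehat X_C$ be $X$ together with their tube cells and root cells.

**Lemma 4.2.** *There is a finite set $C$ such that every $\lambda$-disc in a fibre of $X$ continues in $\widehat X_C$ along every path of spheres in $X$ starting at its boundary. Equivalence is understood in $\widehat X_C$.*

*Proof.* Take $K$ from Lemma 3.2. For $y\in N$, choose a compact domain $L\subset X_y$ with $K_y$ in its interior. By Lemma 4.1 and (F), the inclusion extends to a map $W\to\widehat X_y$ of a finite complex that is $\lambda$-connected as a map to $\widehat X_y^+$. Extend it to nearby fibres, using a product neighbourhood of $L$.

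We obtain finitely many families
$$\varphi_\alpha:W_\alpha\times V_\alpha\to\widehat X,$$
defined near closed balls $V_\alpha$ whose interiors cover $N$. They are $\lambda$-connected to every $\widehat X_y^+$, and each embeds $L_\alpha$ in $X_y$ as a neighbourhood of $K_y$. Put into $C$ the finitely many tubes that they use.

Call a filling of a sphere in $K_y$ *$\alpha$-standard* if it is equivalent to the image of a disc in $W_\alpha$ with the corresponding boundary in $L_\alpha$. We enlarge $C$ to make this independent of $\alpha$.

Let $y\in V_\alpha\cap V_\beta$. Choose a compact polyhedral neighbourhood $L_0$ of $K_y$ inside the interiors of both $L_\alpha$ and $L_\beta$. On the relative $\lambda$-skeleton of $(W_\alpha,L_0)$, the map $\varphi_\alpha$ is homotopic in $\widehat X_y^+$, relative to $L_0$, to a map that factors through $\varphi_\beta$. This homotopy, together with the witnesses of negligibility for the spheres it uses, involves finitely many tubes. Add them to $C$.

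The homotopy extends to nearby fibres, and there its tracks on $L_0$ stay in the image of $L_\beta$. So $\alpha$-standard fillings are $\beta$-standard near $y$. By compactness, finitely many enlargements suffice for all $\alpha,\beta$. We now simply say *standard*.

A standard filling has a standard continuation along every path of spheres in $K$. Indeed, over $V_\alpha$ such a path is a homotopy in $L_\alpha$, and we add its track to the disc in $W_\alpha$.

Discs in $K$ are standard. By uniqueness of continuation, so are the flat discs in Lemma 3.2(b). A disc made of a part in $K$ and standard subdiscs is also standard.

Now put the given disc and path in the form of Lemma 3.2(b). The initial disc is standard. Between pauses, use standard continuation. Across a pause, add the track of the pause to the filling, which leaves it standard. ∎

### Realizing the tubes

**Lemma 4.3.** *After flattening finitely many $\lambda$-tubes, the following holds for the new map and its set $X$. Near every core point of every patch of type $\lambda$, including the new patches, there is a family of spheres*
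$$\sigma(p,c)=a(p,c)\cup b(p,c),\qquad 0\le c\le c_0.$$
*Here $a(p,c)=\{(p,u,\sqrt{c+|u|^2}\,e_1):|u|\le r_0\}$. The discs $b(p,c)$ lie in fibres of $X$ and form a smooth family for $|c|\le c_0$. For $c>0$, the sphere $\sigma(p,c)$ is negligible in $X$.*

*Proof.* Take $n$ disjoint parallel copies of each tube in $C$, obtained by small vertical isotopies, and give them different colours. Apply Lemma 3.4. Flatten the resulting disjoint pieces, with disjoint supports, over slightly smaller boxes whose interiors still cover each $U'$. Denote the result by $f'$ and $X'$.

Let $A$ be the union of the sets $\{v=0\}$ in the supports. It is closed and thin. In each flattening chart, the old and new functions increase strictly with $|v|$ and agree for $|v|\ge\eta$, and the new one is at most the old one. Moving $v$ radially outwards therefore defines an embedding
$$\Lambda:X\setminus A\to X',\qquad f'\Lambda=f,$$
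which is the identity off the supports.

Polyhedra of dimension at most $\lambda+1$ can be moved vertically off $A$. Hence $\Lambda$ transfers complexes of dimension at most $\lambda$ in fibres of $X$ to $X'$, uniquely up to homotopy. It also transfers their homotopies and paths.

We extend this transfer to the tube cells. For the cell over $(x,t)$, choose a piece flattened near $x$. Use its disc (1), together with a short collar leading to the attaching sphere. This choice is locally continuous in $(x,t)$.

For $t$ near $0$ this filling is equivalent to the small filling. Indeed, the disc (1) and the small filling of its boundary in $\{v=\eta e_1\}$ shrink to the same point as $t$ increases to $\eta^2$. By uniqueness of continuation in $t$, different pieces give equivalent fillings.

Thus the transfer is well defined up to negligible spheres, and it sends the boundaries of the root cells to negligible spheres. By induction on $r$, it sends $\mathcal K_r(\widehat X_C)$ to negligible spheres of $X'$. So it sends continuations to continuations.

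Let $p$ be a core point of a patch of type $\lambda$ for $f'$, with monotone function $G$ and $g(p)=G(p,0)$. In the slice through $p$, consider the discs
$$a_t=\{v=we_1,\ 0<w\le\eta,\ G=t\},\qquad g(p)<t\le t_1,$$
where $a_{t_1}$ is a point. For an old patch, take $\eta$ small. The boundaries lie off the supports of the flattenings and form a path defined for $g(p)\le t\le t_1$.

By Lemma 4.2 and the transfer, $a_{t_1}$ continues in $X'$ along this whole path. Let $b$ represent its value at $t=g(p)$, and extend $b$ to nearby parameters. By uniqueness, the extension is equivalent to $a_t$ for $t$ slightly greater than $g(p)$. Pass to the normal coordinates of the patch and count an outer annulus of $a_t$ as part of $b$. This gives the required family. ∎

## 5. Trading patches

### Making the spheres vanish

Call a compact set $T\subset M$ *small* if $T\cap X$ is covered by countably many smooth images of manifolds of dimension at most $n+\lambda$.

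**Lemma 5.1.** *Let $T$ be small, and let $\sigma$ be a negligible sphere of $X$ contained in $T$. After flattening finitely many $(\lambda+1)$-tubes, with supports in $X\setminus T$, the sphere $\sigma$ becomes vanishing.*

*Proof.* Induct on $r$, where $\sigma\in\mathcal K_r$. For $r=0$ there is nothing to prove. Otherwise a path joins $\sigma$ to a sphere $\sigma'$ that cobounds a holed $(\lambda+1)$-disc $R$ in its fibre with copies of spheres $\tau_i\in\mathcal K_{r-1}$.

Take all the paths and homotopies witnessing these facts to be smooth, and add them to $T$. By induction, make the $\tau_i$ vanishing one at a time. Add each resulting path to $T$.

Move $R$ and its boundary spheres to a nearby fibre, over a regular value $y$ of $f$ on the manifolds covering $T$. Deform the vanishing paths to $(\lambda+1)$-bumps whose level spheres at $t=-1$ lie over $y$ and approximate the $\tau_i$.

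By general position, the bumps are disjoint from each other, from $T$, from $R$, and from the track of $\sigma'$. The inequalities needed are $(\lambda+1)+(n+\lambda)<m$ in $M$ and $\lambda+(\lambda+1)<d$ in $X_y$. For the same reason, each $\tau_i$ is homotopic in $X_y$, off all the bumps, to a parallel copy of its level sphere.

Flatten sufficiently thin tubes around the bumps. The parallel copies now bound in the fibre, by (1). Together with $R$, this makes the moved sphere $\sigma'$ null-homotopic. ∎

Cover the cores of type $\lambda$ by finitely many families from Lemma 4.3, parametrized by closed balls with centres $p_i$. Let $T$ contain all the spheres $\sigma(p,0)$ and the paths $\sigma(p_i,c)$, $0\le c\le c_0$. This set is small.

Apply Lemma 5.1 to each $\sigma(p_i,c_0)$ in turn, adding each vanishing path to $T$. The supports have positive distance from $T$. After decreasing $c_0$, **all the spheres $\sigma(p,c)$ with $c>0$ are unchanged and vanishing.** Only patches of type $\lambda+1$ have been added.

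### Cancelling discs

Let $p$ be a core point of type $\lambda$ with $\partial_zg(p)\le0$. Translate coordinates so that $p=(0,0)$ and $g(p)=0$, and write $v=(w,v')$ with $w\in\mathbb R$.

Choose small numbers $c\ll r^2$. Let $\beta$ be a function on $[-r,3]$ such that:

- $\beta=w^2$ on $[-r,r]$;
- its only other critical point is a nondegenerate maximum at $w=1$;
- $\beta(2)=-c$ and $\beta(3)=-2c$.

Put
$$\Delta=\{(w,u):\ -r\le w\le3,\ \ \beta(w)-|u|^2\ge-2c\}.$$
This is a $(\lambda+1)$-disc with height function $t=\beta(w)-|u|^2$. Map it to $M$ as follows.

- On $w\le r$, use the patch chart with $v'=0$.
- For $t\le r^2$, the part of the level set in $w\ge r$ is a $\lambda$-disc. Map it to the remaining part of $\sigma(p,t)$. That part is also defined for slightly negative $t$.
- For $t\ge r^2$, the level sets are spheres shrinking to a point. Map them by a vanishing path of $\sigma(p,r^2)$, deformed to lie over an immersed arc that continues the $t$-axis. Extend $h$ along this arc.

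Since $2\lambda+1<d$, a small vertical perturbation, fixed near $p$, makes this map a smooth embedding. It meets $\Gamma$ only at $p$. Lemma 2.2 extends it to a chart that agrees with the patch chart near $p$ and in which
$$f=h\bigl(x,\ \kappa(x,z,w)-|u|^2+|v'|^2\bigr),\qquad \kappa=\beta(w)+\chi(w)g(x,z)+(1-\chi(w))z.$$
Here $\chi=1$ for $w\le r$ and $\chi=0$ for $w\ge1/2$.

Put $t_0=-3c/2$. For $(x,z)$ in a small box $U\times J$ around $p$, the following hold.

**(i)** On $[-r,2]$, the function $\kappa(x,z,\cdot)$ has exactly two critical points, both nondegenerate. They are a minimum at $0$, with value $g$, and a maximum at $1$, with value $\mu$ satisfying $\partial_z\mu>0$.

**(ii)** We have $t_0<\kappa(x,z,2)<g(x,z)$, and the set $\{-r\le w\le2,\ \kappa-|u|^2\ge t_0\}$ lies in $\Delta$.

### Making the discs disjoint

Choose finitely many such charts around sets $U_i\times J_i\times\Delta_i$, so that smaller boxes cover $\{\partial_zg\le0\}$ in all patches of type $\lambda$. For small $\varepsilon$, these sets meet the neighbourhoods $\{|\nu|\le2\varepsilon\}$ of the cores only where their charts agree with the patch charts.

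Choose the sets $Z_{ia}$ for chopping, with $\delta\ll\varepsilon^2$ and with $\varepsilon$ small compared with the margins in (ii). Apply Lemma 3.4 to the embeddings
$$U_i\times\{z\}\times\Delta_i,\qquad z\in Z_{ia},\quad\text{with colour }a,$$
taking $O$ to contain the $\varepsilon$-neighbourhoods of the cores.

The hypotheses of that lemma hold. Near the cores, these sets lie in different slices $z=\text{const}$. They are thin, because $f$ restricts to a submersion on them in $X$ except at the top points, and the top points lie in the $n$-manifold $\{w=1,\ u=v'=0\}$, on which $f$ is a local diffeomorphism.

Next choose the teeth so short that the sets
$$\Psi_{il}\bigl(U_{il}\times(\text{tooth})\times\Delta_i\bigr)\tag{4}$$
are still disjoint. Replace $g$ by the function $g'$ of (2), using Lemma 2.1(a). This changes $f$ only where every $\Psi_{il}$ is the identity.

In the chart around each set (4), make the radial substitutions in $u$ and $v'$ and rename $g'$ as $g$. The map again has the form above, with properties (i) and (ii), over a box $B=U_{il}\times(\text{tooth})$. Now $\partial_zg>0$ near $\partial B$. All singular points of the patches of type $\lambda$ lie in these disjoint sets.

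### The trade

Fix one such box $B$. By (i) and (ii), there is a function $\kappa^\flat\le\kappa$ on $B\times[-r,2]$ that equals $\kappa$ near $w=-r$ and $w=2$, equals $g$ for $0\le w\le1$, and has $\partial_w\kappa^\flat<0$ elsewhere.

Choose three smooth functions:

- $\rho:B\to[0,1]$, equal to $1$ near $\partial B$, whose zero set $D$ is a neighbourhood of $\{\partial_zg\le0\}$;
- $\tau\ge0$, supported in $\operatorname{int}D$ and positive on $\{\partial_zg\le0\}$;
- $\omega(w)\ge0$, supported in $(-r,2)$, with $\omega'>0$ on $[0,1]$.

For small $\varepsilon'>0$ put
$$\kappa'=\rho\kappa+(1-\rho)\kappa^\flat-\varepsilon'\tau\omega.$$
Then $t_0<\kappa'\le\kappa$, and $\kappa'=\kappa$ near the boundary of $B\times[-r,2]$. We find the singular points of $(x,\kappa')$.

- Where $\tau>0$, we have $\partial_w\kappa'<0$, so there are none.
- At the other points of $D$, we have $d\rho=d\tau=0$. If $\partial_w\kappa'=0$, then $0\le w\le1$, and there $\partial_z\kappa'=\partial_zg>0$. Again there are none.
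- Off $D$, the derivative $\partial_w\kappa'$ vanishes only at $w=0$ and $w=1$, nondegenerately. At $w=0$ we have $\partial_z\kappa'=\partial_zg>0$. At $w=1$ there is a maximum in $w$, with value $\mu'=\rho\mu+(1-\rho)g$.

We have $\partial_z\mu'>0$ on $\partial B$ and on $\partial D$. Hence $\{\partial_z\mu'\le0\}\setminus D$ lies in the interior of a compact domain $P'\subset\operatorname{int}B\setminus D$.

Use Lemma 2.1(b) to replace $\kappa$ by $\kappa'$, with support close to the set (4). All singular points in this region now lie on $P'\times\{w=1\}$. The Morse lemma in $w$ puts the map there in the form
$$h\bigl(x,\ \mu'(x,z)-\tilde w^2-|u|^2+|v'|^2\bigr).$$
This is a patch of type $\lambda+1$. Doing this for every box proves Proposition 3.1. ∎

Combining (W) with Proposition 3.1 for $\lambda=0,\dots,k-1$ gives the following.

**Theorem 5.2.** *Let $S$ and the germ of $f$ satisfy (3). Suppose that $df$ extends from near $S$ to an epimorphism covering $f$ over $M\setminus S$, and that $\operatorname{hofib}(f)$ has type $F_{k-1}$. Then $f$ is homotopic, relative to a neighbourhood of $S$, to a $k$-admissible map.*

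## 6. Proof of Theorem A

Necessity was proved in Section 3. Assume condition 2.

**Step 1: create zigzags.** For each $j$ with $k\le j\le d/2$, choose fold points of $S$ of indices $j$ and $\min(j+1,d-j)$, all these points being distinct. Consider the model $(x,\ z^3-3z+Q_j)$ near the arc
$$I=\{x=0,\ |z|\le1,\ \nu=0\}.$$
Its ends are folds of the chosen indices. Identify the model near them with $f$ near the chosen points.

Extend the source charts along an arc in $M\setminus S$. Extend the target charts to a local diffeomorphism $h$ along an immersed arc homotopic to $f|_I$. Orientations can be matched by reflecting one $x$-coordinate and one $\nu$-coordinate at an end.

The space of epimorphisms $\mathbb R^m\to\mathbb R^n$ is simply connected, since $d\ge2$. So we can homotope $(f,\Phi)$, fixing it near $S$, until it agrees with the model and its differential near $U\times[-1,1]\times\{0\}$, for a small ball $U$.

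Deform the model to $z^3-3a(x)z+Q_j$. Here $-1/3<a\le1$, with $a=1$ near $\partial U$, and $\{a\le0\}$ is a smaller closed ball $U_0$ with $a<0$ in its interior. No singularities appear outside $U\times[-1,1]\times\{0\}$, so the formal data follow by homotopy extension.

Let $S'$ be the new singular set, and put $Z_j=U_0\times\{0\}\times\{0\}$. The map is regular on the interior of $Z_j$.

This last deformation can be undone arbitrarily near $Z_j$. Choose $A(x)\ge0$ supported near $U_0$, with $A+a>0$. Subtract $3A(x)\chi(z^2/\eta^2)$ from the $z$-derivative $3z^2-3a(x)$. Restore its integral by adding a bump at a nearby place where the derivative is positive. The new function has exactly two nondegenerate critical points in $z$ for every $x$. It differs from the old one by $O(\eta)$, so Lemma 2.1(a) applies. We call this *inserting a thin zigzag along $Z_j$*. It restores a singular set isotopic to $S$, with the original fold indices.

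**Step 2: reduce to small patches.** The set $S'\cup\bigcup_jZ_j$ satisfies (3). By Theorem 5.2 we may assume that all other singularities lie in patches of types $k\le j\le d/2$.

Chop these patches. Their cores become boxes $U_\beta\times J_\beta$, lying in disjoint closed blocks
$$U_\beta\times J_\beta\times\{|\nu|\le\varepsilon\}$$
on which the patch formula holds. The oscillation of $g$ along each interval $\{x\}\times J_\beta$ is less than $\delta\ll\varepsilon^2$.

**Step 3: bring the zigzags to the patches.** Fix $j$. Join the upper side of $\operatorname{int}Z_j$ to the bottom face of each core of type $j$. Use disjoint arcs that otherwise miss $S'$, the discs $Z_i$ and all the blocks. Since $n\ge2$, we may assume that $f$ immerses the arcs.

Thicken the arcs to $n$-dimensional bands transverse to the fibres. Add neighbourhoods in $\{\nu=0\}$ of their starting points and of the bottom faces. This gives an $n$-manifold $R$ on which $f$ is a local diffeomorphism.

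A neighbourhood of $R$ is a product $R\times D^d$ in which $f$ factors through $R$. We may take the second coordinate to be $\nu$ at both ends of each band, after reflecting a $\nu$-coordinate of the patch if necessary.

Push fingers of $Z_j$ along the bands by an isotopy $\Theta$ of $R$, until $Z_j$ meets each core of type $j$ exactly in its bottom face. By uniqueness of collars, we may assume that near the preimages of these faces $\Theta$ has the form
$$(x,t)\mapsto\bigl(x'(x),\ t+c(x)\bigr).$$

Extend $\Theta\times\mathrm{id}$ to an isotopy of $M$ fixed near $S'$, and carry the chart around $Z_j$ along with it. The map $f$ is not changed. In the new chart it has the same formula, with a new $h$. Near each bottom face, the transition to the patch chart preserves $\nu$ and changes $(x,z)$ independently of $\nu$.

Insert a very thin zigzag along the new $Z_j$. Do this for every $j$, using disjoint bands.

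**Step 4: absorb the patches.** Extend each interval $J_\beta$ slightly downwards to contain the two critical points $z_1(x)<z_2(x)$ of the thin zigzag. Let $g_1$ be the present function on the core.

Choose $g_2$ equal to $g_1$ near the boundary of the box, with $|g_2-g_1|<3\delta$, such that $\partial_zg_2$ has simple zeros at $z_1(x)$ and $z_2(x)$ and no other zeros. Locally in $x$, this only requires the value at $z_2$ to lie below the values at $z_1$ and at the top end of $J_\beta$. The conditions are convex, and $g_1$ satisfies them for $x$ near $\partial U_\beta$. A partition of unity therefore gives $g_2$.

Add $\chi(|\nu|^2)(g_2-g_1)$ as in Lemma 2.1(a). The function stays monotone, since each of the two cutoff terms changes the relevant derivatives by less than $1/2$. The only singularities left in the block are the two folds of the zigzag.

All patches have now disappeared. The singular set is the image of $S$ under an ambient isotopy. Near $S$, this isotopy and all changes of the germ are confined to discs of fold points, and the fold indices are preserved. Composing with the isotopy gives the required map. ∎

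## 7. Proofs of Theorem B and Corollary C

**Proof of Theorem B.** The hypothesis says $d\ge n+2k-2$, so $d\ge2k$. Necessity was proved in Section 3. Patches of types $k\le j\le d/2$ are $k$-indefinite. By Theorem 5.2, it therefore suffices to construct a formal map in the class of $f$ whose singular points are $k$-indefinite.

*Bundle data.* A generic homomorphism $\Phi:TM\to f^*TN$ has corank at most one, because $2(d+2)>m$. It is singular along a closed $(n-1)$-manifold $S_0$. If $S_0$ is empty, we are done. Otherwise let $K$ and $L$ be its kernel and cokernel there.

Near $S_0$, write $f^*TN=H\oplus L$ and $\Phi=(\pi,\sigma)$, with $\pi$ onto $H$. The section $\sigma|_{\ker\pi}$ identifies a tubular neighbourhood $\Omega$ with a neighbourhood of zero in $\operatorname{Hom}(K,L)$.

Since $d+2-2k>n-1$, we can split $2k$ prescribed line bundles off $K$, one at a time. Write
$$K=K_0\oplus E,\qquad E=\mathbb R^k\oplus L^{\oplus k}.$$
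The $L$-valued form $Q(a,b)=\sum a_ib_i$ on $E$ has signature $(k,k)$ and identifies $E$ with $\operatorname{Hom}(E,L)$. So we may regard $\Omega$ as a disc bundle of $E$ over a disc bundle $\Omega_0$ of $\operatorname{Hom}(K_0,L)$.

There are now two copies of $E$ in $T\Omega$: the summand of $\ker\pi$ and the tangent spaces of the fibres of $\Omega\to\Omega_0$. The two inclusions are homotopic through monomorphisms, since $\Omega\simeq S_0$ and $m-2k\ge n$. Compose $\Phi$ with an automorphism of $TM$ to make them coincide.

After a homotopy, $f|_\Omega$ factors through $\Omega_0$ and $\Phi=(\pi_0,\ \sigma_0+dQ)$. Here $\pi_0:T\Omega_0\to H$ is onto, and $\sigma_0|_{\ker\pi_0}$ vanishes only on $S_0$.

*A smooth germ.* The submanifold $S_0$ has positive codimension in $\Omega_0$. Apply (H) and compress $\Omega_0$ into the resulting neighbourhood by an isotopy. This deforms $(f,\pi_0)$, keeping $\pi_0$ onto, to $(f_1,\ df_1\bmod L)$ for a smooth map $f_1:\Omega_0\to N$. Carry $\sigma_0|_{\ker\pi_0}$ along with the deformation.

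The map $F(q,l)=\exp_{f_1(q)}l$, defined on the total space of $L$, is a submersion near the zero section. Apply (H) again, along a sphere bundle around $S_0$ in $\Omega_0$. It gives a $C^0$-small section $g$ of $L$ such that $d(F\circ g)$ is close to $(\pi_0,\sigma_0)$ near a perturbed sphere bundle. Let $\Omega_0'$ be the domain bounded by that hypersurface, and extend $g$ over it, keeping it $C^0$-small.

On a small disc bundle of $E$ over $\Omega'_0$, define
$$f'(q,e)=F\bigl(q,\ g(q)+Q(e)\bigr).$$
This map is a submersion where $e\ne0$ and near $\partial\Omega_0'$. At a singular point it has corank one, and its Hessian restricts on $E$ to a nonzero multiple of $Q$. So its singular set is compact, lies in the interior, and consists of $k$-indefinite points.

Interpolate linearly between the $1$-jet of $g$ and the formal $1$-jet that gives $(\pi_0,\sigma_0)$. On the boundary of the disc bundle, this deforms $df'$ to $\Phi$ through epimorphisms. Homotopy extension now gives the required formal map. ∎

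**Proof of Corollary C.** The components of $\operatorname{hofib}(f)$ correspond to the cosets of $f_*\pi_1M$ in $\pi_1N$. So part 1 is Theorem B with $k=1$.

If $\pi_1N$ is finite, the loop space of $N$ has finitely many components. Each is a simple space with finitely generated homotopy groups, and so has type $F_r$ for every $r$. The space $\operatorname{hofib}(f)$ fibres over the finite complex $M$ with this loop space as fibre, so it has the same property. Part 2 is then Theorem B with $k=r+1$.

For part 3, the bundle $f^*TS^n$ is a quotient of the trivial bundle of rank $n+1$, hence of $TM$. Deform $f$ and this epimorphism to a submersion and its differential on a ball. Put $k=\lfloor d/2\rfloor$. Near a small $(n-1)$-sphere in the ball, write the map as $(x,z+Q_k)$ with $x\in S^{n-1}$. By Lemma 2.1(a), replace $z$ by a nearby function with two nondegenerate critical points. This gives a formal map with two fold spheres of the stated indices, and Theorem A applies. ∎
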